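# Unitarity and the Weak Couplings of Resonances in Two-body $D$ Decays

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

> The weak coupling of a $D$ meson to a direct-channel resonance is shown to obey an exact unitarity relation, valid for any width and any nonresonant scattering. The relation gives a sharp lower bound on the resonance contribution. The $K_0^*(1430)$ pole term in $D^0\to K^-\pi^+$ must be at least $0.19\pm0.05$ times the nonresonant amplitude at the resonance. We also show that the soft pion relation behind the existing estimate of this term, about 30% of the measured amplitude, omits the leading contribution in $1/N_c$. The corrected relation and unitarity together give a mostly imaginary coupling and a contribution of $(15^{+8}_{-5})\%$, including estimated theoretical errors. A bound for $K_0^*(1950)$ is derived without assuming equal weak couplings for the two states.

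For a large number of colors $N_c$, two-body $D$ decay amplitudes factorize into decay constants and form factors [1]. The data require in addition a large $W$-exchange amplitude with a large strong phase [2]. Light resonances near the $D$ mass have long been suspected to be its source [3]. Rescattering models generate such an amplitude by letting the factorized final states form a resonance [4]. Their results depend on an assumption about the direct weak transition from the $D$ to that resonance.

Gronau [5] proposed to take the weak matrix element $h=\langle R^0|H_W|D^0\rangle$, with $R\equiv\bar K_0^*(1430)$, from experiment. Extrapolating the amplitude $A^R_{0+}$ for $D^+\to R^0\pi^+$ to zero pion momentum, he obtained

$$|h|\approx f_\pi|A^R_{0+}| . \tag{1}$$

This gave a resonance contribution of $0.32\pm0.03$ times the $I=1/2$ amplitude in $D^0\to K^-\pi^+$. The error of the extrapolation was left open, and the phase of $h$ was not determined. An assumed equal coupling for $K_0^*(1950)$ gave about 70% for that state. The 30% estimate has been used in later work [6], and the smoothness argument behind it is still quoted [7]. Lattice work on $D\to K\pi$ has so far addressed the exotic channel [8].

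In this Letter we determine both the modulus and the phase of $h$. We first derive an exact relation between $h$ and the nonresonant amplitude, which bounds $|h|$ from below and makes no use of soft pions. We then show that (1) fails by a factor of order $N_c$ at large $N_c$, and replace it by the complete leading-order relations. Unitarity fixes the imaginary part of $h$, and the corrected soft pion relations constrain its real part.

That unitarity ties a resonance to its background is familiar from Fano's theory of line shapes [9] and underlies the models of [4]. To our knowledge, the bound for a broad resonance with an arbitrary direct weak coupling, and the correction to (1), are new. The bound requires only unitarity, time reversal and analyticity. Its numerical evaluation uses the $1/N_c$ expansion, whose error we estimate but do not bound.

A matrix element between states of different mass requires the weak vertex to carry a momentum $k$. We define the $I=1/2$ S-wave amplitudes

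$$F_j(s)=\frac12\int_{-1}^{1} d\cos\theta\;\langle j,\mathrm{out}|H_W(0)|D^0(p)\rangle ,\qquad s=(p+k)^2,\quad k^2=0 . \tag{2}$$

Here $j$ labels the open channels, which we take to be two-body states, and $\theta$ is measured from the $D$ direction in their rest frame. The decay amplitudes are $F_j(m_D^2)$. The resonance is a pole at $s_R=m^2-i\gamma$, with $\gamma\simeq m\Gamma$, on the sheet reached by continuing downward through the physical axis. It appears in the strong amplitude $\mathcal M$ and in $F$:

$$\mathcal M_{ij}(s)=\frac{g_ig_j}{s_R-s}+\text{regular},\qquad F_j(s)=\frac{g_j\,h}{s_R-s}+b_j(s). \tag{3}$$

This defines $h$ and the background $b_j(s)$ with no assumption about the line shape. For a narrow state, $h$ is the matrix element in (1).

We write $A(D^0\to K^-\pi^+)=A_{1/2}+A_{3/2}$, so that $A_{1/2}=\sqrt{2/3}\,F_{K\pi}(m_D^2)$. With $g\equiv g_{K\pi}$, the quantities studied in [5] are

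$$A(1430)=\sqrt{\frac23}\,\frac{g\,h}{s_R-m_D^2},\qquad r=\frac{|A(1430)|}{|A_{1/2}|}. \tag{4}$$

The Cabibbo-favored Hamiltonian has a single weak phase, which we remove. Unitarity and time reversal then give Watson's theorem [10] in its multichannel form,

$$F_i(s)=\bar F_i(s)+2i\sum_j\mathcal M_{ij}(s)\,\rho_j(s)\,\bar F_j(s),\qquad \bar F_j(s)\equiv[F_j(s^*)]^*, \tag{5}$$

where $\rho_j=p_j/(8\pi\sqrt s)$ and $p_j$ is the center-of-mass momentum. This holds on the real interval between the thresholds adjacent to $m^2$. Both sides are analytic, so it can be continued to $s_R$. The crossed channels carry charm, and their singularities are far from this path.

The mirror point $s_R^*$ lies on the physical sheet, where $F$ has no pole. Hence $\bar F$ is regular at $s_R$, and the residue of (5) is

$$h=2i\sum_j\rho_j(s_R)\,g_j\,[F_j(s_R^*)]^* . \tag{6}$$

This step is the standard way of defining resonance couplings to local operators [11].

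The right-hand side of (6) still contains $h$. Since $s_R-s_R^*=-2i\gamma$, Eq. (3) gives

$$[F_j(s_R^*)]^*=\frac{g_j^*h^*}{2i\gamma}+[b_j(s_R^*)]^* .$$

Substituting, we obtain

$$h-\lambda h^*=2iw,\qquad \lambda=\frac1\gamma\sum_j\rho_j(s_R)|g_j|^2,\qquad w=\sum_j\rho_j(s_R)\,g_j\,[b_j(s_R^*)]^* . \tag{7}$$

The number $\lambda$ is fixed by strong scattering and tends to one for a narrow resonance. Set $h\,e^{-i(\arg\lambda)/2}=x+iy$. The modulus of (7) then places $h$ on an ellipse,

$$(1-|\lambda|)^2x^2+(1+|\lambda|)^2y^2=4|w|^2,\qquad\text{and hence}\qquad |h|\ge\frac{2|w|}{1+|\lambda|}. \tag{8}$$

Equations (7) and (8) involve no expansion in the width or in the background phase shift. When one channel dominates, the bound does not depend on the phases of $g$ and $b$.

The bound cannot be improved using (5) alone. If $F$ solves (5), so does $(\alpha+\beta s)F$ for real $\alpha$ and $\beta$. This multiplies $h$ by $\alpha+\beta s_R$, which can be any complex number. For a given $|w|$, every point of the ellipse is therefore attained.

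A simple example is one channel with constant $\rho$ and no background scattering, where $\rho g^2=\gamma$. For real $a$ and $s_0$,

$$F(s)=a\,\frac{s_0-s}{s_R-s},\qquad y=\rho g a,\qquad \frac xy=\frac{s_0-m^2}{\gamma}. \tag{9}$$

A direct weak transition moves the zero $s_0$ and changes $x$, but it cannot cancel $y$. Żenczykowski's $K$-matrix amplitude $a\cos\delta\,e^{i\delta}$ [4] is the case $x=0$, and so has the smallest resonance term that unitarity allows.

We now apply (8) to $K_0^*(1430)$. An analysis of $K\pi$ scattering constrained by dispersion relations gives [12]

$$\sqrt{s_R}=(1431\pm6)-i(110\pm19)\ \mathrm{MeV},\qquad |g|=3.82\pm0.74\ \mathrm{GeV}.$$

It follows that $m^2=2.036$ GeV$^2$, $\gamma=0.315$ GeV$^2$, $|s_R-m_D^2|=1.476$ GeV$^2$ and $|\rho(s_R)|=0.01733$.

The only other open two-body channel is $K\eta$, with $\Gamma(K\eta)/\Gamma(K\pi)\simeq0.09$ [13]. It changes $1+|\lambda|$ by 4%. If the backgrounds scale like the measured decay amplitudes, it changes $w$ by at most about 12%. We omit it and count it in the theoretical error below. Then $|\lambda|=0.80$, and $\arg\lambda\simeq-1^\circ$ is negligible. With $b_{1/2}\equiv\sqrt{2/3}\,b_{K\pi}(s_R^*)$, we find

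$$|A(1430)|\ \ge\ \frac{2|\rho||g|^2}{(1+|\lambda|)\,|s_R-m_D^2|}\,|b_{1/2}|=(0.19\pm0.05)\,|b_{1/2}| . \tag{10}$$

The coefficient depends only on $K\pi$ scattering data and on $m_D$.

Unlike $h$, the background can be calculated at leading order in $1/N_c$. We use the usual counting, in which $f_\pi\sim N_c^{1/2}$, $g\sim N_c^{-1/2}$, $\gamma\sim N_c^{-1}$ and the Wilson coefficients obey $c_2/c_1\sim N_c^{-1}$.

On a circle of fixed radius around $m^2$, the amplitude $F$ equals the factorized amplitude $a(s)=O(N_c^{1/2})$ up to terms $O(N_c^{-1/2})$. Integrating $F-a$ around the circle gives $gh=O(N_c^{-1/2})$, so $h=O(1)$. The function $b-a$ is then $O(N_c^{-1/2})$ on the circle and analytic inside it. By the maximum modulus principle it is equally small at $s_R^*$. Therefore

$$b(s_R^*)=a(m^2)\,[1+O(1/N_c)] . \tag{11}$$

Through (7) this also gives $y=O(1)$. The imaginary part of $h$ is thus of the same order as the real part, even for an arbitrarily narrow resonance.

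In the usual notation for color-favored and color-suppressed amplitudes, $b_{1/2}\simeq(2T-C)/3$, evaluated at $s=m^2$. We neglect $m_\pi$ here and define $t=(p-p_K)^2$ and $u=m_D^2+m_K^2-s-t$. Contracting the $D\to K$ current with $p_\pi$, and the $D\to\pi$ current with $p_K$, gives

$$
\begin{aligned}
T(s)&=G c_1f_\pi\Big\langle f_+^K(t)\Big(s-m_K^2+\frac t2\Big)+\big[f_0^K(t)-f_+^K(t)\big]\frac{m_D^2-m_K^2}{2}\Big\rangle,\\
C(s)&=G c_2f_K\Big\langle f_+^\pi(u)\Big(s+\frac{u-m_K^2}{2}\Big)+\big[f_0^\pi(u)-f_+^\pi(u)\big]\frac{m_D^2(u+m_K^2)}{2u}\Big\rangle .
\end{aligned}\tag{12}
$$

The brackets denote a uniform average over $0\le t\le(m_D^2-s)(s-m_K^2)/s$. At $s=m_D^2$ these are the familiar factorized amplitudes.

We use $G\equiv G_F|V_{cs}V_{ud}|/\sqrt2=7.82\times10^{-6}$ GeV$^{-2}$, $f_\pi=130$ MeV, $f_K=156$ MeV, and the values $c_1=1.26$, $c_2=-0.51$ quoted in [5]. The form factors are approximated by $f(0)/(1-t/M^2)$, with the lattice values $f^K(0)=0.745$ and $f^\pi(0)=0.630$ [14]. The choices $M^2=3.9,\ 6.9,\ 3.7,\ 5.9$ GeV$^2$ for $f_+^K,\ f_0^K,\ f_+^\pi,\ f_0^\pi$ roughly reproduce the lattice shapes.

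At $s=m^2$ and $t=0,\ 0.635,\ 1.269$ GeV$^2$, the first integrand equals $1.335,\ 1.765,\ 2.370$ GeV$^2$. The second equals $2.643,\ 1.904,\ 1.419$ GeV$^2$. Simpson's rule gives

$$T(m^2)=2.30,\qquad C(m^2)=-1.21,\qquad |b_{1/2}|=1.94\pm0.58\qquad(10^{-6}\ \mathrm{GeV}). \tag{13}$$

The assigned error of 30% is the nominal size of a $1/N_c$ correction. It stands for nonresonant rescattering, other channels and the tails of other poles. For comparison, dropping the formally subleading $C$ lowers $b_{1/2}$ by 21%.

The measured amplitude follows from isospin,

$$|A_{1/2}|^2=\tfrac23\Big(|A_{K^-\pi^+}|^2+|A_{\bar K^0\pi^0}|^2-\tfrac13|A_{\bar K^0\pi^+}|^2\Big).$$

The three branching fractions are 3.95%, 2.22% and 3.02%, where $K_S$ and $K_L$ rates have been added. The $D^0$ and $D^+$ lifetimes are 410 and 1033 fs [13]. These give $|A_{1/2}|=2.50\times10^{-6}$ GeV and $3|A_{3/2}|=1.40\times10^{-6}$ GeV. At $s=m_D^2$, Eq. (12) gives 2.53 and 1.66 in the same units, within the error assigned above.

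Combining (8), (10) and (13), we obtain

$$|y|\simeq1.74\times10^{-7}\ \mathrm{GeV}^2,\qquad r\ \ge\ 0.15\pm0.06 . \tag{14}$$

The ellipse has an axis ratio of about nine, so $|y|$ changes by less than 2% for $|x|<1.5|y|$. No measurement of $D\to R\pi$ has been used so far.

To find $x$ we turn to the soft pion theorem [15]. Since $H_W$ is purely left-handed, its commutator with an axial charge equals, up to a sign, its commutator with the corresponding isospin charge. Using $Q^-|D^+\rangle=|D^0\rangle$ and $\langle R^-|Q^-=\langle R^0|$, one has

$$\langle R^0|[Q^-,H_W]|D^+\rangle=-h,\quad \langle R^-|[Q^-,H_W]|D^0\rangle=h,\quad \langle R^0|[Q^3,H_W]|D^0\rangle=h . \tag{15}$$

These fix the three $D\to R\pi$ amplitudes at pion momentum $q=0$.

Equation (1) treats the first amplitude as constant between $q=0$ and the physical point, on the grounds that the $I=3/2$ channel has no resonances. However, the $\pi^+$ can be created directly by the weak current. This contribution is proportional to $f_\pi q^\mu\langle R|\bar s\gamma_\mu\gamma_5c|D\rangle$. It has no direct-channel pole, and it vanishes at $q=0$. At the physical point it is the emission amplitude known from factorization studies of this decay [16,17],

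$$T_R=G\,c_1f_\pi\,(m_D^2-m^2)\,F_0^{DR}(m_\pi^2). \tag{16}$$

Now $T_R=O(N_c^{1/2})$, whereas $h/f_\pi=O(N_c^{-1/2})$. For any nonzero form factor, the ratio $f_\pi|A^R_{0+}|/|h|$ therefore grows like $N_c$. The absence of exotic resonances does not imply (1).

Separating the emission term and applying (15) to the rest, we find

$$
\begin{aligned}
A^R_{0+}\equiv A(D^+\to R^0\pi^+)&=T_R-h/f_\pi+\Delta,\\
A^R_{-+}\equiv A(D^0\to R^-\pi^+)&=T_R+h/f_\pi+\Delta',\\
\sqrt2A^R_{00}\equiv\sqrt2A(D^0\to R^0\pi^0)&=-2h/f_\pi+\Delta-\Delta' .
\end{aligned}\tag{17}
$$

Time reversal makes $T_R$ real at leading order in the phase convention of (5). We choose the sign of the state $R$ so that $T_R>0$, which leaves the sign of $y$ open.

The remainders $\Delta$ and $\Delta'$ are suppressed by $1/N_c$ relative to $T_R$, and they also vanish at $q=0$. They are thus of higher order in the joint expansion in $1/N_c$ and $q$. As noted in [5], pseudoscalar resonances can enhance the $D^0$ remainder $\Delta'$, but not $\Delta$.

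The quark model value $F_0^{DR}=0.47$ [16], to which we assign an error of $0.15$, gives $T_R=(0.87\pm0.28)\times10^{-6}$ GeV. This is half of the measured $D^+$ amplitude. The branching fractions for the three modes in (17), extracted in the narrow width approximation, are $(2.02\pm0.24)\%$, $(0.86^{+0.16}_{-0.14})\%$ and $(0.95^{+0.81}_{-0.28})\%$ [16].

For $\Delta=0$ the first line of (17) reads

$$(T_R-x/f_\pi)^2=|A^R_{0+}|^2-(y/f_\pi)^2 .$$

With $|y|/f_\pi=1.34\times10^{-6}$ GeV from (14) there are two solutions. Each predicts the two $D^0$ amplitudes for $\Delta'=0$. In units of $10^{-6}$ GeV:

| | $x/f_\pi$ | $\lvert A^R_{0+}\rvert$ | $\lvert A^R_{-+}\rvert$ | $\lvert A^R_{00}\rvert$ |
|---|---|---|---|---|
| Solution I | $-0.27$ | input | $1.47$ | $1.93$ |
| Solution II | $2.00$ | input | $3.17$ | $3.41$ |
| Measured | | $1.76\pm0.10$ | $1.82\pm0.16$ | $1.91^{+0.69}_{-0.31}$ |

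Solution II overestimates both $D^0$ rates by a factor of three. Solution I describes both amplitudes to within 20%, and its coupling is nearly imaginary.

As a check, one can discard (14) and the quark model form factor, and solve (17) without remainders from the three rates alone. The $\pi^0$ mode contains no emission term and gives $|h|/f_\pi=1.35^{+0.49}_{-0.22}$. The sum and difference of the other two squared amplitudes then give the central values $T_R=1.17$ and $x/f_\pi=0.05$. The resulting $|y|/f_\pi=1.35$ is to be compared with $1.34$ from unitarity, although the two determinations have no decay rate or form factor in common. Given the errors and the model dependence of Dalitz plot fits, such close agreement must be partly accidental.

To estimate the effect of the remainders we allow each of them a modulus of $0.5\times10^{-6}$ GeV and any phase. This is about 30% of the measured amplitudes, in line with a pion energy of 0.39 GeV. The first two lines of (17) then give, in the units of the table,

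$$|x/f_\pi-0.87|\le1.82,\qquad |x/f_\pi+0.87|\le1.89 .$$

Together they imply $|x|\lesssim0.75|y|$ and $0.147\le r\lesssim0.185$. The result is insensitive to the soft pion extrapolation because $x$ and $y$ add in quadrature.

Varying $b_{1/2}$ within (13) moves $r$ between 0.12 and 0.20. The pole parameters contribute $\pm0.04$, and $T_R$ contributes less than $0.01$. Adding these variations in quadrature, we arrive at

$$|h|=(1.8^{+0.8}_{-0.4})\times10^{-7}\ \mathrm{GeV}^2,\qquad \frac{|A(1430)|}{|A_{1/2}|}=0.15^{+0.08}_{-0.05}. \tag{18}$$

The upper error relies on the estimate of $\Delta'$. If the $D^0$ modes are not used at all, the first inequality alone allows $r$ up to 0.33. The lower bound (14) is independent of both remainders.

The central value in (18) is about half that of [5]. Much of the change comes from the input, since (1) with the present branching fraction and pole parameters gives $r=0.19$. That this is close to (18) is a numerical coincidence: $T_R$ and $h$ are nearly $90^\circ$ apart, so omitting $T_R$ has a modest effect on the modulus. Our error is larger than the one quoted in [5], which was purely experimental.

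The soft pion method cannot be applied to $K_0^*(1950)$, which is too heavy to be produced together with a pion. Equation (7) does apply. Its mirror point is close to $m_D^2$, so the background can be eliminated in favor of the physical amplitudes $A_j=F_j(m_D^2)$.

Denote the parameters of this pole by primes, and let $\epsilon_j=b'_j(s_R'^*)-b'_j(m_D^2)$. Inserting $b'_j(s_R'^*)=A_j+\epsilon_j-g'_jh'/(s'_R-m_D^2)$ into (7) gives the exact relation

$$h'-\lambda'\,\frac{s'_R-m_D^2}{s_R'^*-m_D^2}\,h'^*=2i\sum_j\rho_j(s'_R)\,g'_j\,(A_j+\epsilon_j)^* . \tag{19}$$

The fraction has unit modulus, so the bound in (8) holds with $b_j$ replaced by $A_j+\epsilon_j$. The slope of (12) and the tail of the lower pole suggest $|\epsilon/A|\sim0.1$.

We neglect $\epsilon_j$ and use the narrow width values $\lambda'=1$ and $\rho_j|g'_j|^2=\gamma'f_j$, where $f_j$ are the branching fractions of the resonance. The Cauchy–Schwarz inequality, applied to the channels other than $K\pi$, then yields

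$$\frac{|A(1950)|}{|A_{1/2}|}\ \gtrsim\ \frac{\gamma'}{|s'_R-m_D^2|}\left[f-\sqrt{f(1-f)\,\frac{B_X}{B_{1/2}}}\,\right]. \tag{20}$$

Here $f\equiv f_{K\pi}$, and $B_{1/2}=5.8\%$ is the $D^0$ branching fraction into $I=1/2$ $\bar K\pi$. The quantity $B_X$ is its branching fraction into the other channels to which the resonance couples.

The LASS values $m'=1945$ MeV, $\Gamma'=201$ MeV and $f=0.52\pm0.14$ [18] make the prefactor 0.79. If the remaining decays are to $K\eta'$, then $B_X=1.8\%$ [13] and the right-hand side is $0.2\pm0.1$, for any strong phases. Sizable multibody decays of the resonance would weaken this bound or remove it. We obtain no upper limit for this state. The assumption $|h'|=|h|$ made in [5] would now give about 40%.

The phase of $h$ also matters for the $D^+$–$D^0$ lifetime difference. For $\lambda=1$ and constant $\rho_j$ and $b_j$, the pole changes the $D^0$ width $\sum_j\rho_j|F_j|^2/m_D$ by

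$$\delta\Gamma=\frac1{m_D}\left[\frac{\gamma|h|^2}{|s_R-m_D^2|^2}+2\,\mathrm{Re}\frac{hw}{s_R-m_D^2}\right]=\frac1{m_D}\,\mathrm{Im}\,\frac{h^2}{s_R-m_D^2}, \tag{21}$$

where the second step uses (7). A real coupling increases the width, while an imaginary coupling of the same size decreases it by the same amount. A large resonance term therefore need not shorten the $D^0$ lifetime. For any phase, the central value in (18) limits the effect of $K_0^*(1430)$ to about 0.7% of the $D^0$ width.

We close with the consequences for other processes and a test. Vacuum saturation, which has been used to estimate resonance effects in $D^0$–$\bar D^0$ mixing [19], makes the weak coupling of a scalar resonance vanish in the SU(3) limit. Equation (8) forbids this as long as $w\ne0$. Equation (7) also holds separately for each CKM component of the Cabibbo-suppressed Hamiltonian. It therefore applies to the $f_0$ states relevant to CP violation, for which the argument leading to (1) is unavailable [7].

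Finally, in the approximation (9), the range $|x|\lesssim0.75|y|$ places a zero of the $I=1/2$ amplitude $F_{K\pi}(s)$ at $\sqrt s$ between about 1.34 and 1.51 GeV. Inelasticity will turn the zero into a dip. Scattering is nearly elastic below the $K\eta'$ threshold, and the finite-volume formalism for matrix elements with momentum insertion is available [20]. A lattice calculation of (2) in this region could therefore locate the dip and determine $h$ without either expansion used here.
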